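# The Connes–Moscovici characteristic map by integration by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Menichi proved that the Connes–Moscovici characteristic map is a morphism of graded Lie algebras, and that the underlying map from Cotor to Hochschild cohomology is a morphism of Batalin–Vilkovisky (BV) algebras. We give a short proof over any commutative ring, including the construction of the Lie and BV structures on both sides. We regard a cochain as a function of one odd variable. Connes' operator is then a variational derivative, and the BV identity is an integration by parts.

## 1. The theorem

Let $k$ be a commutative ring. Let $H$ be a Hopf algebra with a character $\delta$, and put $\tilde S(h)=\delta(h_{(1)})S(h_{(2)})$. Assume that $(\delta,1)$ is a modular pair in involution, that is, $\tilde S^2=\mathrm{id}$.

Let $A$ be a left $H$-module algebra with a trace $\tau:A\to k$. Assume that $\tau$ is *$\delta$-invariant*, meaning $\tau(h(a))=\delta(h)\tau(a)$. Assume also that it is *non-degenerate*, meaning that $b\mapsto\tau(-\,b)$ is a bijection $A\to\operatorname{Hom}(A,k)$.

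Put $O_A(n)=\operatorname{Hom}(A^{\otimes n},A)$ and $O_H(n)=H^{\otimes n}$. We view $h_1\otimes\dots\otimes h_n$ as the operation
$$(a_1,\dots,a_n)\mapsto h_1(a_1)\cdots h_n(a_n)$$
on $H$-module algebras. This loses no information, as one sees by acting on the tensor algebra of $H$. Under substitution, $O_A$ and $O_H$ are *operads with multiplication*: nonsymmetric operads containing an associative product $\mu$ and a unit $1$ for it. Letting the operations act on $A$ gives a map $\Phi:O_H\to O_A$ that preserves substitution, $\mu$ and $1$.

For an operad with multiplication $O$, put $C^n=O(n)$. For $f\in C^m$ and $g\in C^n$ set
$$fg=\mu(f,g),\qquad \partial_gf=\sum_{i=1}^m(-1)^{(i-1)(n-1)}f\circ_ig,$$
$$\{f,g\}=(-1)^{(m-1)(n-1)}\partial_gf-\partial_fg,\qquad df=\{\mu,f\}.$$
The cohomology of $(C,d)$ is $HH^*(A,A)$ for $O_A$ and $\operatorname{Cotor}^*_H(k,k)$ for $O_H$.

For $f\in O_A(n)$ put $\hat f(a_0,\dots,a_n)=\tau(a_0f(a_1,\dots,a_n))$. This identifies $O_A(n)$ with the $(n+1)$-linear forms on $A$. The cyclic operators $t$ are the identity for $n=0$, and are otherwise given by
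$$\widehat{tf}(a_0,\dots,a_n)=\hat f(a_n,a_0,\dots,a_{n-1}),$$
$$t(h_1\otimes\dots\otimes h_n)=\tilde S(h_1)\cdot(h_2\otimes\dots\otimes h_n\otimes1),$$
where $H$ acts diagonally. Put $\lambda=(-1)^nt$ on $C^n$, and call $f$ *cyclic* if $\lambda f=f$. As in [M11], $HC^*_\lambda(A)$ and $HC^*_{(\delta,1)}(H)$ denote the cohomology of the cyclic cochains. The characteristic map is $\chi_\tau(f)=\widehat{\Phi f}$.

Finally, for $f\in C^m$ put
$$Bf=\sum_{i=0}^{m-1}\lambda^iB_0f,\qquad B_0f=(tf)\circ_m1 .$$
This is the usual formula for Connes' operator on normalized cochains, which represent all cohomology classes. All signs are those of [M04].

**Theorem** (Menichi [M04, M11]).

1. *With the operations above, $\operatorname{Cotor}^*_H(k,k)$ and $HH^*(A,A)$ are BV algebras. That is, they are Gerstenhaber algebras on which $B^2=0$ and*
$$B(fg)=(Bf)g+(-1)^{|f|}f\,Bg+(-1)^{|f|}\{f,g\}.\tag{BV}$$
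*The map $\Phi$ induces a morphism of BV algebras between them.*
2. *The bracket makes $HC^*_{(\delta,1)}(H)$ and $HC^*_\lambda(A)$ graded Lie algebras, with bracket of degree $-1$, and $\chi_\tau$ is a morphism of graded Lie algebras.*

### Earlier proofs

The simplest proof I know in the literature is Menichi's. Its last step, that $\Phi$ respects substitution and $t$, is easy, and we keep it. The work lies in establishing the structures, for which that proof uses:

- Gerstenhaber's theorem for operads with multiplication [G, GV];
- the relation $t^{n+1}=1$ on $H^{\otimes n}$ [CM, Cr];
- the cyclic operad axioms for $O_H$, proved by an inductive Sweedler calculation [M04, §5];
- the identity (BV) for cyclic operads, proved by exhibiting a doubly indexed homotopy and checking six identities between signed sums [M04, §6];
- a calculation showing that cyclic cochains are closed under the bracket [M11].

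The BV structure on $HH^*(A,A)$ is due to Tradler [T]. Later treatments are more general and use more machinery. They work with Hopf algebroids [Kow], with a chain model of the framed little discs operad [W], or with Cartan calculus up to homotopy ([FK]; see also [BF]).

### What is new

The theorem is Menichi's; the contribution here is the proof. It assumes none of the five results above and does not use cyclic operads. The main point is the formula
$$\int\partial_uf=\int u\,Bf,$$
made precise in (7) below. Applied to the Leibniz rule that gives the Poisson identity, it gives (BV) at once, so no further homotopy has to be found or checked. The same formula gives $B^2=0$ and $Bd=-dB$. The hypothesis $\tilde S^2=\mathrm{id}$ enters only through the one-line identity (10).

Several ingredients are borrowed. Treating cochains as functions of an odd variable follows Quillen [Q] and Kontsevich [Kon], and viewing cyclic cochains as symplectic vector fields is Kontsevich's idea. Lemma 1 is a form of Gerstenhaber's homotopies [G]. The derivation of (BV) imitates the classical fact that divergence generates the Schouten bracket [Kos]. Identities (9) and (10) appear in Crainic's work [Cr]. We prove everything that we use from these sources.

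## 2. Cochains as functions of an odd variable

Let $O$ be an operad with multiplication. Let $F$ be the free $O$-algebra on three variables $x,y,z$ of degree $1$. It is the direct sum of one copy of $O(n)$ for each word $w=\xi_1\cdots\xi_n$ in the variables. The copy of $f$ indexed by $w$ has degree $n$ and is written $f\langle w\rangle$ or $f(\xi_1,\dots,\xi_n)$. Operations act on $F$ by substitution, without signs. In particular, $F$ is a graded associative algebra.

We identify a cochain $f$ with $f(x,\dots,x)$. Then $C$ is a subalgebra of $F$, and $\mu=x^2$. Square brackets denote graded commutators.

A *derivation* of degree $e$ is a linear map $D:F\to F$ of degree $e$ such that, for all $n\ge0$ and $f\in O(n)$,
$$Df(u_1,\dots,u_n)=\sum_i(-1)^{e(|u_1|+\dots+|u_{i-1}|)}f(u_1,\dots,Du_i,\dots,u_n).$$
A derivation is determined by its values on the variables, and these can be chosen freely. Commutators of derivations are derivations. We use three kinds:

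- For $u\in F$, the derivative $\partial_u$ sends $x\mapsto u$ and kills $y,z$. For $u\in C$ this agrees with §1.
- For $u\in F$ and $\xi\in\{y,z\}$, the substitution $s=s_{\xi\to u}$ sends $\xi\mapsto u$ and kills the other two variables.
- For $f\in C$, the derivation $L_f$ sends $x\mapsto f$, $y\mapsto\partial_yf$ and $z\mapsto\partial_zf$.

For $\xi\in\{y,z\}$, the derivations $s$, $[s,\partial_u]-\partial_{su}$ and $[L_f,\partial_\xi]$ kill $x$, so they kill $C$. Hence, for $g\in C$,
$$s\,\partial_ug=\partial_{su}g,\qquad L_f\,\partial_\xi g=\partial_\xi\partial_fg.\tag{1}$$
Evaluating on the three variables now gives
$$[L_f,L_g]=-L_{\{f,g\}}.\tag{2}$$
Since $f\mapsto L_f$ is injective, $\{\,,\}$ is a graded Lie bracket. In particular, $d=\{\mu,-\}$ is a derivation of this bracket.

Put $Q=L_\mu$, so that $Qx=x^2$, $Qy=[x,y]$ and $Qz=[x,z]$. The differential of $C$ extends to $F$ by
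$$du=[x,u]-Qu.$$
It satisfies the Leibniz rule for the product, and it kills $1$, $y$ and $z$. The derivation $Q^2$ kills the variables, so $d^2=[x^2-Qx,-]+Q^2=0$.

Write $u\sim v$ if $u-v\in dF$. Since $d$ preserves the number of $y$'s and the number of $z$'s, on $C$ this is the usual relation of being cohomologous. By (1),
$$\partial_y\,df=d\,\partial_yf+[y,f]\qquad(f\in C).\tag{3}$$

**Lemma 1.** *Let $f\in C^m$ be a cocycle, and let $u,v\in F$ be homogeneous cocycles not involving $z$. Then $[u,f]\sim0$, and*
$$\partial_{uv}f\sim u\,\partial_vf+(-1)^{(m-1)|v|}(\partial_uf)\,v.\tag{4}$$

*Proof.* We first prove both formulas with $y,z$ in place of $u,v$. The first follows from (3).

For a cochain $g$, let $\pi g$ be the sum, without signs, of all terms obtained from $g(x,\dots,x)$ by changing one $x$ to $y$ and a later $x$ to $z$. Then
$$\pi(xf)=x\,\pi f+y\,\partial_zf,\qquad \pi(fx)=(\pi f)x+(\partial_yf)z,\qquad \pi(Qf)=Q\pi f+\partial_{yz}f.$$
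For the last identity, note that each term of $Qf$ has one argument equal to $xx$, which becomes $xx$, $xy+yx$, $xz+zx$ or $yz$. The first three cases make up $Q\pi f$, and the fourth makes up $\partial_{yz}f$. Therefore
$$0=\pi(df)=d\pi f+y\,\partial_zf+(-1)^{m-1}(\partial_yf)z-\partial_{yz}f,$$
which is (4) for $y,z$.

Now let $s=s_{\xi\to u}$. The derivation $[Q,s]$ sends $\xi$ to $Qu-[x,u]=-du=0$ and kills the other variables. Also $sx=0$. So substituting a cocycle commutes with $d$ up to sign, and preserves $\sim$. Apply $s_{y\to u}$ to both formulas, and then $s_{z\to v}$ to the second. By (1) we obtain $[u,f]\sim0$, and (4) multiplied by $(-1)^{|u|(|v|-1)}$. ∎

Thus the cohomology of $C$ is graded commutative. For cocycles $f,g,g'\in C$, formula (4) and the Leibniz rule for $\partial_f$ give
$$\{f,gg'\}\sim\{f,g\}g'+(-1)^{(|f|-1)|g|}g\{f,g'\}.$$
So the cohomology of $C$ is a Gerstenhaber algebra.

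## 3. Integration by parts

Suppose we are given linear maps $t:O(n)\to O(n)$, with $t=\mathrm{id}$ for $n=0$. Define $\lambda$, $B_0$ and $B$ as in §1.

An *integral* is a quotient map $\int:F\to F/N$ of $k$-modules with the following three properties. We write $u\equiv v$ for $\int u=\int v$.

- **(I1)** $N$ contains all graded commutators and is stable under all derivations.
- **(I2)** $\xi_n\,f(\xi_0,\dots,\xi_{n-1})\equiv\xi_0\,(\lambda f)(\xi_1,\dots,\xi_n)$ for all $f\in O(n)$ and $\xi_i\in\{x,y,z\}$.
- **(I3)** If $u$ does not involve $y$ and $yu\equiv0$, then $u=0$.

Property (I3) plays the role of the fundamental lemma of the calculus of variations, with $y$ as the test function.

**Proposition 2.** *Suppose that an integral exists. Then:*

*(a) the cyclic cochains are closed under the bracket and under $d$;*

*(b) $B$ makes the cohomology of $C$ a BV algebra.*

*Proof of (a).* Let $f\in C^m$. By (I1),
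$$(-1)^mL_f(yz)\equiv z\,\partial_yf-y\,\partial_zf.$$
Applying (I2) $i$ times to the term $z\,f\langle x^{i-1}yx^{m-i}\rangle$ of $z\,\partial_yf$, we get
$$(-1)^mL_f(yz)\equiv y\sum_{i=1}^m(\lambda^if-f)\langle x^{m-i}zx^{i-1}\rangle.$$
The words in this sum are distinct. So by (I3), *$f$ is cyclic if and only if $L_f(yz)\equiv0$.* By (2) and (I1), this condition is closed under the bracket. It holds for $\mu$, because $Q(yz)=[x,yz]$. Hence it is also closed under $d=\{\mu,-\}$.

*Proof of (b).* Let $f\in C^m$ with $m\ge1$. In (I2), take the last variable to be $z$ and the others in $\{x,y\}$, and apply $s_{z\to1}$. The sign $(-1)^m$ produced by this derivation cancels the sign in $\lambda$, so
$$f(\xi_0,\dots,\xi_{m-1})\equiv\xi_0\,(B_0f)(\xi_1,\dots,\xi_{m-1}).$$
Using (I2) $i$ more times gives
$$f\langle x^iyx^{m-1-i}\rangle\equiv y\,\lambda^iB_0f.\tag{5}$$

Let $F_y\subset F$ be the part with one $y$ and no $z$. By (5) and (I3), for each $u\in F_y$ there is a unique $E(u)\in C$ with $u\equiv y\,E(u)$. We have $dN\subset N$ by (I1), and $d(yg)=-y\,dg$. Hence $Ed=-dE$, and $E$ preserves $\sim$. Summing (5) over $i$ identifies $B$ with the variational derivative:
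$$Bf=E(\partial_yf).\tag{6}$$
This also holds for $m=0$, where both sides vanish. Applying $s_{y\to u}$ to $\partial_yf\equiv y\,Bf$ gives
$$\partial_uf\equiv u\,Bf\qquad(u\in F).\tag{7}$$

Applying $E$ to (3) gives $Bd=-dB$, so $B$ acts on cohomology. From now on let $f\in C^m$ and $g\in C^n$ be cocycles.

By (7), $Bf\equiv\partial_1f$. Applying $\partial_y$ and using (6) gives $B^2f=B\,\partial_1f$. Formula (4) with $u=v=1$ says that $\partial_1f\sim0$. Hence $B^2f\sim0$.

Finally, take $(u,v)=(y,g)$ in (4) and apply $E$. By (7) we have $E(\partial_{yg}f)=g\,Bf$, so
$$E\big((\partial_yf)\,g\big)\sim(-1)^{(m-1)n}\,(g\,Bf-\partial_gf).\tag{8}$$
Now $\partial_y(fg)\equiv(\partial_yf)g+(-1)^{mn}(\partial_yg)f$. Use (6), then (8) for each of the two terms, and then commutativity:
$$
\begin{aligned}
B(fg)&\sim(-1)^{(m-1)n}(g\,Bf-\partial_gf)+(-1)^m(f\,Bg-\partial_fg)\\
&\sim(Bf)g+(-1)^mf\,Bg+(-1)^m\{f,g\}.
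\end{aligned}
$$
This is (BV). ∎

## 4. Proof of the theorem

### An integral for $O_H$

Here $F$ is the tensor algebra on $Hx\oplus Hy\oplus Hz$, with the diagonal action of $H$. Let $N$ be spanned by the graded commutators and the elements $h(u)-\delta(h)u$. Derivations commute with $H=O_H(1)$, so (I1) holds.

For $u,v\in F$ we have
$$h(u)\,v=h_{(1)}\big(u\,S(h_{(2)})(v)\big)\equiv u\,\tilde S(h)(v).\tag{9}$$
Moving $\xi_n$ to the right end and applying (9) gives
$$\xi_n\,h_1(\xi_0)\cdots h_n(\xi_{n-1})\equiv(-1)^n\,\xi_0\,\tilde S(h_1)\big(h_2(\xi_1)\cdots h_n(\xi_{n-1})\,\xi_n\big).$$
This is (I2).

For (I3), define a linear map $P:F\to F$. It is zero on words that do not contain exactly one $y$. For $u,v$ not involving $y$, put
$$P\big(u\,h(y)\,v\big)=(-1)^{|u|(|v|+1)}\,\tilde S(h)(vu).$$
Then $P$ kills graded commutators, and $P(yv)=v$. It remains to show that $P(c\,\cdot)=\delta(c)P$ for $c\in H$.

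Directly from its definition, $\tilde S$ reverses products and satisfies
$$\Delta\tilde S(c)=S(c_{(2)})\otimes\tilde S(c_{(1)}),\qquad \tilde S(c_{(1)})c_{(2)}=\delta(c)1.$$
Applying the involution $\tilde S$ to the last identity gives $\tilde S(c_{(2)})c_{(1)}=\delta(c)1$. Hence
$$\tilde S(c_{(2)})\big(c_{(3)}(v)\,c_{(1)}(u)\big)=\big(S(c_{(3)})c_{(4)}\big)(v)\;\big(\tilde S(c_{(2)})c_{(1)}\big)(u)=\delta(c)\,vu.\tag{10}$$
Applying $(-1)^{|u|(|v|+1)}\tilde S(h)$ to (10) gives $P\big(c(u\,h(y)\,v)\big)=\delta(c)P\big(u\,h(y)\,v\big)$. So $P$ kills $N$, and (I3) follows.

### An integral for $O_A$

Let $r$ be the rotation that moves the first factor of a tensor to the end, with the Koszul sign when the factors are graded. Let $N$ be the sum of the images of the maps
$$p-qr:F^{\otimes n}\to F,$$
taken over all $n\ge1$ and all $p,q\in O_A(n)$ such that $\tau p=\tau qr$ on $A^{\otimes n}$.

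Taking $p=q=\mu$ gives the commutators. A derivation, extended to $F^{\otimes n}$ by the Leibniz rule, commutes with $p$, $q$ and $r$. This proves (I1). Taking $p=\mu\circ_2f$ and $q=\mu\circ_2tf$ gives (I2).

For (I3), we again rotate $y$ to the front. If the word $w$ contains exactly one $y$, preceded by $i$ letters, put
$$P(f\langle w\rangle)=(\tau f\,r^{-i})\otimes r^iw .$$
This is a multilinear form on $A$ tensored with a signed word. Let $P$ be zero on all other words. Since $r^{|w|}=1$, the map $P$ kills $f\langle w\rangle-g\langle r^jw\rangle$ whenever $\tau f=\tau g\,r^j$.

The value of $p-qr$ on $f_1\langle w_1\rangle\otimes\dots\otimes f_n\langle w_n\rangle$ has exactly this form, with
$$w=w_1\cdots w_n,\qquad j=|w_1|,\qquad f=p(f_1,\dots,f_n),\qquad g=q(f_2,\dots,f_n,f_1).$$
So $P$ kills $N$. If $u=\sum_wg_w\langle w\rangle$ does not involve $y$, then $P(yu)=\sum_w\hat g_w\otimes yw$. Since $\hat g_w$ determines $g_w$, (I3) follows.

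### Conclusion

Proposition 2 now provides the BV and Lie structures on both sides.

Since $\tau$ is $\delta$-invariant, the calculation (9) in $A$ gives $\tau(h(a)b)=\tau(a\,\tilde S(h)(b))$. As $\tau$ is a trace, it follows that
$$\tau\big(a_n\,h_1(a_0)\cdots h_n(a_{n-1})\big)=\tau\Big(a_0\,\tilde S(h_1)\big(h_2(a_1)\cdots h_n(a_{n-1})\,a_n\big)\Big).$$
This says that $t\Phi=\Phi t$. The product, the bracket, $d$, $\lambda$ and $B$ are all defined from substitution, $\mu$, $1$ and $t$. So $\Phi$ preserves all of them on cochains, and both parts of the theorem follow. ∎

## 5. Complement: the dual statement and injectivity

Menichi also proves a dual variant and an injectivity statement [M11]. They are not needed above, but they follow from the same proposition.

Let $K$ be a Hopf algebra over $k$ with a group-like element $\sigma$ such that $S^2(c)=\sigma^{-1}c\sigma$. Let $O_K(n)$ be the module of left $K$-colinear maps $K^{\otimes n}\to K$. These form an operad with multiplication. The map $f\mapsto\varepsilon f$ identifies its cochain complex with the dual of the bar construction, whose cohomology is denoted $\operatorname{Ext}^*_K(k,k)$. The cyclic operator of [KR] is given by
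$$\varepsilon(tf)(c_1,\dots,c_n)=\varepsilon f\big(\sigma S(c_{1(1)}\cdots c_{n-1(1)}c_n),\,c_{1(2)},\dots,c_{n-1(2)}\big).$$
The cohomology of the cyclic cochains is denoted $\widetilde{HC}^*_{(\varepsilon,\sigma)}(K)$.

Let $A$ be a right $K$-comodule algebra with a non-degenerate trace $\tau$ such that $\tau(a_{[0]})a_{[1]}=\tau(a)\sigma$. Put
$$(\Phi f)(a_1,\dots,a_n)=a_{1[0]}\cdots a_{n[0]}\;\varepsilon f(a_{1[1]},\dots,a_{n[1]}).$$

**Proposition 3** [M11]. *The map $\Phi$ induces a morphism of BV algebras $\operatorname{Ext}^*_K(k,k)\to HH^*(A,A)$ and a morphism of graded Lie algebras $\widetilde{HC}^*_{(\varepsilon,\sigma)}(K)\to HC^*_\lambda(A)$. If $k$ is a field and $K$ is a symmetric Frobenius algebra, one can take $A=K$, and the first morphism is then injective.*

*Proof. An integral for $O_K$.* For a left comodule $W$, let $I(W)$ be the set of $w$ with $w_{[-1]}\otimes w_{[0]}=\sigma\otimes w$. Apply the bijection $c\otimes v\otimes w\mapsto cS(w_{[-1]})\otimes v\otimes w_{[0]}$ to this condition for $V\otimes W$. We find that $\sum v\otimes w$ lies in $I(V\otimes W)$ if and only if
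$$\sum v_{[-1]}\otimes v_{[0]}\otimes w=\sum\sigma S(w_{[-1]})\otimes v\otimes w_{[0]}.\tag{11}$$
The map $c\mapsto\sigma S(c)$ is an involution, so (11) is symmetric in $V$ and $W$. Hence $I_n=I(K^{\otimes n})$ is stable under $r$. Tensor products of operations in $O_K$ are colinear, so they also map these submodules to one another.

Next, $I(K\otimes W)$ is the image of $j(w)=\sigma S(w_{[-1]})\otimes w_{[0]}$. Indeed, $j(w)$ satisfies (11), and applying $\varepsilon$ to the middle factor of (11) gives the converse. Put $\hat f(c_0,\dots,c_n)=\varepsilon(c_0f(c_1,\dots,c_n))$. Then
$$\hat f\,j=\varepsilon f,\qquad \hat f\,r^{-1}j=\varepsilon(tf).$$
So the restriction of $\hat f$ to $I_{n+1}$ determines $f$, and $\widehat{tf}=\hat fr^{-1}$ on $I_{n+1}$. The construction of the integral for $O_A$ therefore applies word for word to $O_K$, with the trace $\varepsilon$ in place of $\tau$ and with all $n$-linear forms restricted to $I_n$.

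*The morphism.* The coaction $A\to A\otimes K$ is injective. It intertwines $\Phi f$ with the operation given by the iterated product on $A$ and by $f$ on $K$. Hence $\Phi$ preserves substitution, $\mu$ and $1$. The map
$$\gamma(a_0,\dots,a_n)=\tau(a_{0[0]}\cdots a_{n[0]})\;a_{0[1]}\otimes\dots\otimes a_{n[1]}$$
commutes with $r$ because $\tau$ is a trace, and takes values in $I_{n+1}$ by the invariance of $\tau$. Since $\widehat{\Phi f}=\hat f\gamma$, we get $\Phi t=t\Phi$. The first assertion now follows from Proposition 2.

*Injectivity.* Here we use three classical facts about a finite-dimensional Hopf algebra $K$ over a field.

- There is a form $\Lambda$ with $\Lambda(c_{(1)})c_{(2)}=\Lambda(c)1$ such that the pairing $\Lambda(ab)$ is non-degenerate [LS].
- If $K$ is a symmetric Frobenius algebra, then it is unimodular [OS].
- If $K$ is unimodular, then $\Lambda(ab)=\Lambda(S^2(b)a)$ ([LS]; [R, Theorem 3]).

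It follows that $\tau(c)=\Lambda(\sigma^{-1}c)$ is a non-degenerate trace with $\tau(c_{(1)})c_{(2)}=\tau(c)\sigma$. So we may take $A=K$. Then $\Phi$ is the inclusion of the colinear Hochschild cochains, and $f\mapsto\varepsilon f$ gives a retraction of complexes. ∎
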